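# All Direct Reductions of Nonlinear Pantograph-Type Diffusion PDEs to Second-Order ODEs with Deviating Argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equations $u_t=[g(u)u_x]_x+F(u,w)$, $w=u(px,qt)$, with arbitrary analytic $g$, $F$ and arbitrary scaling parameters $p$, $q$. All their reductions of Clarkson–Kruskal form to a second-order ODE with deviating argument are determined. There are nineteen cases, ten of which contain an arbitrary function. The reductions of this kind found by Polyanin and Sorokin belong to six of the cases. The others include accelerating waves, projective and Gaussian-type solutions, and solutions depending on $x^2+6t$. A necessary and sufficient condition is obtained for a reduction to be accessible by the principle of analogy, and the principle is shown to miss reductions for every diffusion coefficient.

**Contents.** 1. Introduction. 2. Complete List of Reductions. 3. Exact Solutions of Equations Containing Arbitrary Functions or Parameters. 4. Determining Equations. 5. Proof of Completeness. 6. Limits of the Principle of Analogy. 7. Brief Conclusions.

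## 1. Introduction

### 1.1. Pantograph-Type PDEs and Their Known Solutions

The subject of this article is the class of reaction-diffusion equations

$$u_t=[g(u)u_x]_x+F(u,w),\qquad w=u(px,qt),\tag{1}$$

where $p,q>0$ and $(p,q)\ne(1,1)$. Polyanin and Sorokin [1] gave about forty equations of this and related forms that have exact solutions. Most were found by a heuristic principle of analogy: one tries the form of a solution of the equation with $w$ replaced by $u$. This approach is developed in [2, 3]. In [4] it is justified for separable solutions of equations with a delay in time only. Multidimensional solutions are constructed in [5]. These works exhibit solutions, but do not decide whether further reductions exist.

Classification results are available for neighboring problems. Lie symmetries were classified in [6] for constant delay and constant $g$, and in [7] for equations without delay. For the latter equations, the nonclassical method [8] and the direct method [9] give additional reductions [10–12].

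Here we solve the classification problem of the direct method for the whole class (1). No symmetry of the equation is assumed, and the forms of $g$, $F$ and the ansatz are not prescribed.

### 1.2. Concept of 'Reduction' for Pantograph-Type PDEs

The functions $g$ and $F$ are real analytic, $g$ does not vanish, and $F_w\not\equiv0$. Linear equations ($g$ constant and $F$ affine) are excluded. For a function $\phi(x,t)$ we write

$$\bar\phi=\phi(px,qt),\qquad T\phi=q\bar\phi,\qquad\text{and we put } r=p^2/q .$$

For functions, $\phi\neq0$ means that $\phi$ is not identically zero. The substitution $v=\int g(u)\,du$, $c(v)=1/g(u)$ brings (1) to the form

$$c(v)v_t=v_{xx}+F(v,\bar v),\tag{2}$$

where the letter $F$ is kept for the source.

An ansatz

$$v=\Phi\bigl(x,t,U(z)\bigr),\qquad z=z(x,t),\qquad z_x\Phi_U\ne0,\tag{3}$$

is called a *reduction* if $\bar z=\sigma(z)$ for some function $\sigma$ and (2) becomes

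$$U''=R(z,U,U',W),\qquad W=U(\sigma(z)),$$

identically in $x,t,U,U',W$. The reduction is *proper* if $\sigma(z)\not\equiv z$, so that the argument really deviates. The values $U,U',W$ can then be prescribed independently.

An ansatz is conveniently described by its operator

$$Q=\partial_t+\xi(x,t)\partial_x+\eta(x,t,v)\partial_v,\qquad \xi=-z_t/z_x,\quad \eta=\Phi_t+\xi\Phi_x .\tag{4}$$

It is recovered locally by solving $v_t+\xi v_x=\eta$. We assume that $\xi$ and $\eta$ are analytic, or quotients of analytic functions, for $(x,t)$ in an open rectangle that is mapped into itself by $(x,t)\mapsto(px,qt)$, for example a quadrant. Formulas for $c$ and $F$ refer to a rectangle of values of $(v,\bar v)$, which may be shrunk.

*Equivalence transformations* are scalings of $x$ and $t$, affine changes of $v$, shifts of $x$ if $p=1$, and shifts of $t$ if $q=1$.

## 2. Complete List of Reductions

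Two forms of (2) are treated together. For $\varepsilon=0$ put $s=v$, $H=F$. For $\varepsilon=1$ put $s=\ln|v|$, $H=F/v$. Regarding $c$ as a function of $s$, we have

$$c(s)s_t=s_{xx}+\varepsilon s_x^2+H(s,\bar s),\qquad Q=\partial_t+\xi\partial_x+\rho\,\partial_s .\tag{5}$$

**Theorem 1.** *Up to equivalence, every proper reduction of a nonlinear equation (1) is contained in Table 1 or Table 2. Conversely, every line of these tables defines a reduction.*

The cases may overlap. Below, $f$ is an arbitrary function, and letters not specified as functions are constants.

**Table 1.** Equations containing an arbitrary function.

| No. | $\varepsilon$ | $c$ | $H$ | $\xi$ | $\rho$ | Conditions |
|---|---|---|---|---|---|---|
| 1 | 0 | any | any | $\lambda$ | $0$ | $(p-q)\lambda=0$ |
| 2 | 0, 1 | any | $\lambda c(s)+f(\bar s-qs)$ | $0$ | $\lambda$ | none |
| 3 | 0, 1 | $e^{ks}$ | $e^{ns}f(\bar s-s)$ | $\dfrac{\lambda-nx/2}{(k-n)t}$ | $\dfrac1{(k-n)t}$ | $n\ne k$, $(p-1)\lambda=0$ |
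| 4 | 0, 1 | $e^{ks}$ | $e^{ks}f(\bar s-s)$ | $-k\lambda x/2$ | $\lambda$ | $q=1$ |
| 5 | 0, 1 | $e^{ks}$ | $\lambda e^{ks}+f(\bar s-s)$ | $0$ | $\rho(t)$ | $q=1$, $\rho'=k\rho(\lambda-\rho)$ |
| 6 | 0, 1 | $1$ | $h_1s+f(\bar s-\kappa s)$ | $\lambda$ | $\rho(x,t)$ | $\rho_t=\rho_{xx}+h_1\rho$, $T\rho=\kappa\rho$, $\varepsilon\rho_x=(p-q)\lambda=0$ |
| 7 | 1 | $1$ | $f(\bar s-q^3s)$ | $2\lambda t$ | $-\lambda x$ | $p=q^2$ |
| 8 | 1 | $e^{-4s}$ | $e^{-4s}f(\bar s-s)$ | $\lambda x^2$ | $\lambda x$ | $pq=1$ |
| 9 | 1 | $1+ke^{2s}$ | $e^{2s}f(\bar s-s)$ | $-3/x$ | $-3/x^2$ | $q=p^2$ |
| 10 | 0 | $s$ | $f(\bar s-qp^{-2}s)$ | $0$ | $6/x^2$ | none |

Table 2 uses the notation

$$H_1=h_0+h_1s+b\bar s,\qquad H_2=h_0+Ae^{as+b\bar s},\qquad H_3=h_0+AP_n(\bar s-\kappa s-y_0).$$

Here $P_n(y)=y^n$ and $h_*=-nh_0$ for $n\ne0,1$, while $P_0(y)=\ln y$ and $h_*=A$ for $n=0$. In Cases 17 and 18 the function $\beta(x,t)$ is any solution of the linear system

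$$\beta_t+2\xi_x\beta=\beta_{xx}+h_*\alpha,\qquad T\beta=\kappa\beta-y_0\alpha.$$

**Table 2.** Equations containing only free parameters.

| No. | $\varepsilon$ | $c$ | $H$ | $\xi$ | $\rho$ | Conditions |
|---|---|---|---|---|---|---|
| 11 | 1 | $1$ | $H_1$ | $\lambda_0+2\lambda t$ | $m(t)-\lambda x$ | $m'=h_1m+bTm$, $(p-q)\lambda_0=0$, $(p-q^2)\lambda=(h_1+bq^3)\lambda=0$ |
| 12 | 0, 1 | $1$ | $H_2$ | $\dfrac x{2t}+\lambda$ | $\dfrac{\theta(x,t)}t$ | $\theta_t=\theta_{xx}+h_0$, $a\theta+b\bar\theta=-1$, $2\varepsilon\theta_x=-\lambda$, $(p-q)\lambda=0$ |
| 13 | 1 | $1$ | $H_2$ | $\dfrac{tx+\lambda}{t^2+\tau_0}$ | $h_0+\dfrac{d-2t-x^2}{4(t^2+\tau_0)}$ | $a+b=4$, $a+br=0$, $(q-1)\tau_0=(pq-1)\lambda=0$, $(p-1)d=(p-q)h_0=0$ |
| 14 | 1 | $1$ | $H_2$ | $-3/x$ | $h_0-3/x^2$ | $q=p^2$, $a+b=2$, $a+bq=0$ |
| 15 | 0 | $s$ | $H_1+\lambda s^2$ | $0$ | $\lambda s+\beta(x)$ | $\beta''=\beta^2-h_1\beta-bT\beta+\lambda h_0$, $(q-1)\lambda=0$ |
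| 16 | 0, 1 | $s$ | $H_1+\frac12\nu s^2$ | $-2\varepsilon\lambda$ | $2be^{\nu t+\lambda x}$ | $q=2$, $h_1=-\lambda^2$, $(p-2)\lambda=0$ |
| 17 | 0 | $1$ | $H_3$ | $\dfrac x{2t}$ | $\alpha s+\beta$ | $\alpha=\dfrac1{(1-n)t}$ |
| 18 | 0 | $1$ | $H_3$ | $-3/x$ | $\alpha s+\beta$ | $\alpha=-3/x^2$, $n=3$, $q=p^2$ |
| 19 | 0 | $1/s$ | $H_1+k/s$ | $0$ | $\alpha(t)s+k$ | $\alpha'=\alpha^2-h_0\alpha+k(h_1+bq)$, $T\alpha=\alpha$ |

**Corollary.** *Unless $c(v)$ is equivalent to $v^k$, $e^v$, $\ln v$ or $1+kv^2$, the only proper reductions are those of Cases 1 and 2.*

**Remark 1.** The proper reductions of (1) given in [1] are located as follows (equations are numbered as in the preprint).

- Case 1: Equation 11.
- Case 2 with $q=1$: Equations 28, 30, 34, 36.
- Case 3: Equations 1–4, 6–9, 20, 33, 35.
- Case 4: Equation 32.
- Case 6 with $q=1$: Equations 29, 31.
- Case 11: Equation 5.

Individual members of other cases may occur in later collections such as [3]. The main assertion of Theorem 1 is that the list is exhaustive.

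**Remark 2.** Several operators are familiar from equations without delay. Cases 7 and 13 involve the Galilean and projective symmetries of the heat equation, and Case 8 involves the projective symmetry for $g=u^{-4/3}$ [7]. Operators like those of Cases 9 and 10 occur as nonclassical symmetries [10–12]. Case 6 parallels the addition of solutions of the heat equation in the functional constraints method for constant delay [13].

## 3. Exact Solutions of Equations Containing Arbitrary Functions or Parameters

We write out some of the reductions that are absent from [1].

***Equation 1*** (Case 2). Let $K(u)=\int g(u)\,du$. For any $g$, $f$, $p$ and $q$, the equation

$$u_t=[g(u)u_x]_x+\frac{\lambda}{g(u)}+f\bigl(K(w)-qK(u)\bigr)$$

has the solutions $K(u)=\lambda t+U(x)$, where

$$U''+f(W-qU)=0,\qquad W=U(px).$$

For $q=p^2$ one can take $U=C-\frac12f\bigl((1-q)C\bigr)x^2$ with any constant $C$.

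***Equation 2*** (Case 7). The equation

$$u_t=u_{xx}+uf\bigl(w/u^{q^3}\bigr),\qquad w=u(q^2x,qt),$$

has the accelerating waves $u=\exp\bigl(\tfrac23\lambda^2t^3-\lambda xt\bigr)U(z)$, $z=x-\lambda t^2$, where

$$U''+\lambda zU+Uf\bigl(W/U^{q^3}\bigr)=0,\qquad W=U(q^2z).$$

***Equation 3*** (Case 8). The equation

$$u_t=(u^{-4/3}u_x)_x+uf(w/u),\qquad w=u(px,t/p),$$

has the solutions $u=x^{-3}U(z)$, $z=\lambda t+1/x$, where

$$\lambda U'=(U^{-4/3}U')'+Uf(p^{-3}W/U),\qquad W=U(z/p).$$

***Equation 4*** (Case 9). The equation

$$(1+kv^2)v_t=v_{xx}+v^3f(\bar v/v),\qquad \bar v=v(px,p^2t),$$

has the solutions $v=xU(z)$, $z=x^2+6t$, where

$$4U''-6kU^2U'+U^3f(pW/U)=0,\qquad W=U(p^2z).$$

For $k=0$ and $f(1/p)<0$ this gives the rational solutions $v=Cx/(x^2+6t)$, $C^2=-8/f(1/p)$.

***Equation 5*** (Case 10). For any $p$ and $q$, the equation

$$u_t=(u^{-1/2}u_x)_x+f\bigl(\sqrt w-qp^{-2}\sqrt u\,\bigr)$$

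has the solutions $\sqrt u=6t/x^2+U(x)$, where

$$2U''-12x^{-2}U+f(W-qp^{-2}U)=0,\qquad W=U(px).$$

***Equation 6*** (Case 13). For $a+b=4$ and $aq+bp^2=0$, the equation

$$u_t=u_{xx}+Au^{1+a}w^b$$

has the solutions $u=t^{-1/2}e^{-x^2/(4t)}U(z)$, $z=x/t$, where

$$U''+Aq^{-b/2}U^{1+a}W^b=0,\qquad W=U(pz/q).$$

For $A<0$, one of them is $u=Cx^{-1/2}e^{-x^2/(4t)}$ with $C^4=-3p^{b/2}/(4A)$.

## 4. Determining Equations

### 4.1. Criterion for a Reduction

Put $L\phi=\phi_t+2\xi_x\phi$ and $M\phi=L\phi-\phi_{xx}$.

**Lemma 1.** *The operator (4) defines a reduction if and only if $\eta=\alpha(x,t)v+\beta(x,t)$ and*

$$q\bar\xi=p\xi,\tag{6}$$

$$\xi\eta c'+cL\xi=\xi_{xx}-2\alpha_x,\tag{7}$$

$$\eta F_v+\zeta F_{\bar v}+(2\xi_x-\alpha)F=c'\eta^2+cL\eta-\eta_{xx},\tag{8}$$

*where $\zeta=(T\alpha)\bar v+T\beta$, and $v$, $\bar v$ are independent variables.*

*Proof.* The function $\bar z$ depends only on $z$ exactly when $\partial_t+\xi\partial_x$ annihilates it. This is (6).

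On the ansatz, equation (2) reads

$$E:=v_{xx}+F-c(\eta-\xi v_x)=0.$$

Use $t,z,U,U',U'',W$ as coordinates in the space of $t,x,v,v_x,v_{xx},\bar v$. We have a reduction exactly when the derivative $\partial_t$ in these coordinates is tangent to $E=0$. This derivative acts as $Q$ on $t,x,v$. It maps $v_x$, $v_{xx}$ and $\bar v$, respectively, to

$$\eta_x+(\eta_v-\xi_x)v_x,$$

$$\eta_{xx}+(2\eta_{xv}-\xi_{xx})v_x+\eta_{vv}v_x^2+(\eta_v-2\xi_x)v_{xx},$$

$$q\,\eta(px,qt,\bar v).$$

The last expression follows from $\bar v=\Phi(px,qt,W)$ and (6). Apply the derivative to $E$ and eliminate $v_{xx}$. The coefficients of $v_x^2$, $v_x$ and $1$ give $\eta_{vv}=0$, (7) and (8). ∎

The converse part of Theorem 1 follows by substituting the lines of the tables into (6)–(8), or into their form (10), (11) below when $\rho$ does not depend on $s$.

### 4.2. Weights and Two Auxiliary Lemmas

We say that $\phi$ has *weight* $\omega$ if $\bar\phi=\omega\phi$. Weights multiply under products. The operator $\partial_x$ divides a weight by $p$, while $\partial_t$ and $L$ divide it by $q$. Nonzero functions of different weights are linearly independent, since they are eigenvectors of $\phi\mapsto\bar\phi$. A linear relation therefore *splits* into one relation for each weight.

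By (6), the functions $\xi$, $\xi_x$, $\xi_{xx}$, $L\xi$ have weights $p/q$, $1/q$, $1/(pq)$, $r/(pq)$. In particular, $T$ fixes $\xi_x$ and $L\xi/\xi$. Two facts will be used repeatedly.

(a) If $\xi=\xi(t)\ne0$, then $q\ne1$. If $\xi=\xi(x)\neq0$, then $p\ne1$. If $r=1$, then $p\ne1$ and $q\neq1$.

(b) If $p\ne1$ and $B(x)\ne0$ has a weight and satisfies $B''=B^2$, then $B=6/x^2$. Indeed, the weight is $p^{-2}$, so the first integral $(B')^2-\frac23B^3$ has weight $p^{-6}$ and vanishes. Then $B=6/(x+x_0)^2$, and the weight forces $x_0=0$.

**Lemma 2.** *Let $\xi$ satisfy (6), $\xi_x\ne0$, and $\xi_t+\gamma\xi\xi_x=0$ with a constant $\gamma\ne0$. If $\xi_{xx}/\xi_x$ is a function of $\xi$, then $\xi_{xx}=0$ and, up to equivalence, $\xi=x/(\gamma t)$.*

*Proof.* For $D=\partial_t+\gamma\xi\partial_x$ we have $D\xi=0$ and $D(\xi_{xx}/\xi_x)=-2\gamma\xi_{xx}$. Hence $\xi_{xx}=0$ and $\xi=(x+x_0)/[\gamma(t+t_0)]$. Condition (6) gives $(p-1)x_0=(q-1)t_0=0$. ∎

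**Lemma 3.** *Let $\xi$ satisfy (6), $\xi_x\ne0$, and*

$$M\xi=-2\varepsilon\rho_x,\qquad M\rho=2h_0\xi_x,\qquad a\rho+bT\rho=-2\xi_x.\tag{9}$$

*Then either $\xi_{xx}=0$, or*

$$\varepsilon=1,\quad q=p^2,\quad \xi=-3/x,\quad \rho=h_0-3/x^2,\quad a+b=2,\quad (a+bq)h_0=0.$$

*If $b=0$, then $h_0=0$, and in the first alternative $\xi=x/(2t)$ up to equivalence.*

*Proof.* Suppose that $\xi_{xx}\ne0$. Note that $(L\xi)_x=L\xi_x+2\xi\xi_{xx}$.

$1^\circ$. Let $r\ne1$. For $\varepsilon=0$ the first equation in (9) would split and give $\xi_{xx}=0$. So $\varepsilon=1$ and

$$2\rho_x=\xi_{xx}-L\xi,\qquad 2(T\rho)_x=\xi_{xx}-rL\xi.$$

The derivative of the third equation is $(a+b+4)\xi_{xx}=(a+br)L\xi$. It splits into $a+b=-4$ and $(a+br)L\xi=0$.

The function $\psi=\rho-\xi_x/2$ satisfies $2\psi_x=-L\xi$ and $a\psi+bT\psi=0$. Thus $\psi=0$ or $T\psi=\omega\psi$ with $\omega=-a/b\ne1$. If $L\xi\ne0$, then $\omega=r$. The second equation in (9) becomes

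$$(L\xi_x+\xi\xi_{xx})-\tfrac12\xi_{xxx}+L\psi=2h_0\xi_x .$$

Its four terms have weights $q^{-2}$ times $1$, $1/r$, $\omega$, $q$. Hence, for some constant $e_1$,

$$\xi_{xt}+2\xi_x^2+\xi\xi_{xx}=e_1\xi_x .$$

If $L\xi=0$, this reads $-\xi\xi_{xx}=e_1\xi_x$, which contradicts Lemma 2. If $L\xi\ne0$, the splitting also gives $\xi_{xxx}=e_2\xi_x$ with a constant $e_2$. Differentiating the last displayed equation twice in $x$, we get $5\xi_{xx}^2+4e_2\xi_x^2=0$. One more differentiation gives $18e_2\xi_x\xi_{xx}=0$. So $e_2=0$ and $\xi_{xx}=0$, a contradiction.

$2^\circ$. Let $r=1$. Then $MT=qTM$. Applying $M$ to the third equation gives $M\xi_x=-(a+bq)h_0\xi_x$, which splits into $M\xi_x=0$ and $(a+bq)h_0=0$.

The derivative of the first equation now reads $\xi\xi_{xx}=-\varepsilon\rho_{xx}$, so $\varepsilon=1$. The first equation also shows that $(T\rho)_x=\rho_x$. Therefore $\xi_{xx}=\mu\rho_x$ with $\mu=-(a+b)/2\neq0$, and

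$$\xi_{xxx}=-\mu\xi\xi_{xx},\qquad \xi_t=-2\xi\xi_x+(1-2/\mu)\xi_{xx}.$$

These equations give

$$(\ln|\xi_{xx}|)_x=-\mu\xi,\qquad (\ln|\xi_{xx}|)_t=\mu^2\xi^2-(\mu+4)\xi_x .$$

Cross-differentiation yields $3\xi_{xx}=\mu(\mu-1)\xi\xi_x$. The logarithmic derivative of this relation yields $3\xi_x=-\mu(\mu+2)\xi^2$. The two are compatible only if $\mu-1=-2(\mu+2)$, that is, $\mu=-1$.

Then $\xi_x=\xi^2/3$ and $\xi_t=0$, so $\xi=-3/x$ by (6). Finally, $\rho+\xi_x=m(t)$. The second equation in (9) gives $m'+2\xi_xm=2h_0\xi_x$, whence $m=h_0$.

$3^\circ$. Let $b=0$. The second alternative gives $2h_0=0$. In the first, $\rho_x=0$ and $L\xi=0$. Lemma 2 gives $\xi=x/(2t)$, and then $M\rho=0$, so $h_0=0$. ∎

## 5. Proof of Completeness

Define the *rank* of $Q$ as the dimension of the span of the functions $\alpha$ and $\beta$. For rank zero, (8) gives $\xi_x=0$ and (7) gives $\xi_t=0$. This is Case 1.

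If $\xi=0$, then $z=z(x)$, and properness means that $p\ne1$.

### 5.1. Rank One: Form of the Source

After an affine change of $v$, either $\eta=\rho(x,t)$ or $\eta=\rho(x,t)v$, with $\rho\ne0$. We are in the setting (5), and (7), (8) become

$$\xi\rho c'+cL\xi=\xi_{xx}-2\varepsilon\rho_x,\tag{10}$$

$$\rho H_s+(T\rho)H_{\bar s}+2\xi_xH=\rho^2c'+cL\rho-\rho_{xx},\tag{11}$$

where $c'=dc/ds$. The function $G=H_{\bar s}\neq0$ satisfies $\rho G_s+(T\rho)G_{\bar s}+2\xi_xG=0$. There are three possibilities.

**(I)** $T\rho=\kappa\rho$ with a constant $\kappa$. Then $\xi_x=\mu\rho$ with a constant $\mu$, and $\kappa=1$ if $\mu\ne0$. Integration gives

$$H=e^{-2\mu s}f(\bar s-\kappa s)+h(s).$$

Multiples of $e^{-2\mu s}$ in $h$ will be absorbed into $f$.

If $T\rho/\rho$ is not constant, we write the equation for $G$ at two points and obtain $G_s=aG$, $G_{\bar s}=bG$ with constants $a$, $b$. Consequently,

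$$a\rho+bT\rho=-2\xi_x.\tag{12}$$

**(II)** $T\rho/\rho$ is not constant and $\xi_x=0$. Then $G$ is constant. Denoting this constant by $b$, we have $H=b\bar s+h(s)$.

**(III)** $T\rho/\rho$ is not constant and $\xi_x\ne0$. Since $T\xi_x=\xi_x$, the ratio $\xi_x/\rho$ is not constant. Hence $b\ne0$ and $H=Ae^{as+b\bar s}+h(s)$.

Relation (12) also holds in (I), with $a=-2\mu$ and $b=0$. In all three situations, what remains of (11) is

$$\rho h'+2\xi_xh=\rho^2c'+cL\rho-\rho_{xx}-b_*T\rho,\tag{13}$$

where $b_*=b$ in (II) and $b_*=0$ otherwise.

### 5.2. Rank One: Constant Transfer Coefficient

Let $c=1$.

$1^\circ$. Suppose that $\xi_x=0$. Then $h=h_0+h_1s$ and

$$\rho_t=\rho_{xx}+h_1\rho+b_*T\rho,\qquad \xi'=-2\varepsilon\rho_x .$$

If $\xi'=0$, then (I) gives Case 6. Possibility (II) gives a linear equation for $\varepsilon=0$ and Case 11 for $\varepsilon=1$.

If $\xi'\neq0$, then $\varepsilon=1$, $q\ne1$ and $\rho=m(t)-\xi'x/2$. The coefficient of $x$ gives $\xi''=(h_1+b_*r)\xi'$, which splits. By (6), $\xi=2\lambda t$, $p=q^2$ and $h_1+b_*q^3=0$. In (II) this is Case 11. In (I) we have $h_1=0$, $\kappa=q^3$, $m'=0$ and $qm=q^3m$, which is Case 7.

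$2^\circ$. Suppose that $\xi_x\ne0$. By (13), the expression $h'+2(\xi_x/\rho)h$ does not depend on $s$. So $h=h_0$ is constant in (III), and also in (I) after absorption. Thus (9) holds.

In (I), Lemma 3 gives Case 3 or Case 9 with $k=0$. In (III), its second alternative gives Case 14, because $h_0=0$ would imply $T\rho=\rho$.

It remains to treat (III) with $\xi_{xx}=0$. If $\varepsilon=0$, then $L\xi=0$, so $\xi=x/(2t)$ by Lemma 2. Setting $\rho=\theta/t$ in (9) gives Case 12.

If $\varepsilon=1$, write $\xi=(\frac12\tau'x+\chi)/\tau$ with functions $\tau(t)$ and $\chi(t)$. Then $L\phi=(\tau\phi)_t/\tau$, and the first two equations in (9) give

$$\tau'''=\chi''=0,\qquad \rho=h_0+\frac{2d-2\tau'-4\chi'x-\tau''x^2}{8\tau},$$

with a constant $d$. By (6), $\tau$ is a monomial if $q\ne1$.

For $\tau''=0$, condition (6) gives $\xi=x/(2t)+\lambda$ with $(p-q)\lambda=0$, up to equivalence. This is again Case 12.

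For $\tau''\ne0$, we may take $\tau=t^2+\tau_0$ with $(q-1)\tau_0=0$. A term linear in $t$ can occur in $\chi$ only if $p=1$, and it is then removed by a shift of $x$. So $\chi=\lambda$ with $(pq-1)\lambda=0$. Comparing coefficients in (12) gives $a+br=0$, $a+b=4$ and $(p-1)d=(p-q)h_0=0$. This is Case 13.

### 5.3. Rank One: Varying Transfer Coefficient

Let $c'\ne0$. If $\xi=0$ and $\rho$ is constant, then (I) holds with $\kappa=q$, and (13) gives Case 2.

In all other situations, $c'$ is a linear combination of $c$ and $1$. For $\xi\ne0$ this follows from (10). For $\xi=0$ it follows by dividing (13) by $\rho$ and comparing two points with different values of $\rho$. Up to equivalence, either $c=e^{ks}+c_0$ with $k\ne0$, or $c=s$.

$1^\circ$. *Let $c=e^{ks}+c_0$ and $\xi=0$.* Equation (13) gives $h'=\nu e^{ks}+h_1$ and

$$\rho_t=\rho(\nu-k\rho),\qquad c_0\rho_t-\rho_{xx}-b_*T\rho=h_1\rho .$$

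Hence $k\rho=\phi'(t)/[\phi(t)+B(x)]$, where $\phi=t$ if $\nu=0$, and $\phi=e^{\nu t}$, $B\ne0$ otherwise.

Continue the second relation to complex $t$. The poles of $\rho$ and $T\rho$ are simple, with residue $1/k$. Cancellation of triple poles requires $B'=0$, and cancellation of double poles then requires $c_0=0$. What is left, $b_*T\rho=-h_1\rho$, excludes (II).

So $h_1=0$ and $T\rho=\kappa\rho$, and the residues give $\kappa=1$. For $q=1$ this is Case 5. For $q\ne1$, the equation for $\rho_t$ splits and gives $\nu=0$. Then $\rho=1/(kt)$, which is Case 3.

$2^\circ$. *Let $c=e^{ks}+c_0$ and $\xi\neq0$.* By (10), $L\xi=-k\rho\xi$. Thus $T\rho=\rho$, and (I) holds with $\xi_x=\mu\rho$. Equations (10) and (13) become

$$\xi_t=-(k+2\mu)\rho\xi,\qquad (\mu-2\varepsilon)\rho_x=-c_0k\rho\xi,\tag{14}$$

$$L\rho+k\rho^2=\nu\rho,\qquad c_0L\rho-\rho_{xx}=\nu_1\rho,\qquad h'+2\mu h=\nu e^{ks}+\nu_1,\tag{15}$$

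with constants $\nu$, $\nu_1$. For $\mu\ne0$, the first equation in (14) implies

$$\xi_t+\gamma\xi\xi_x=0,\qquad \mu(L\rho+k\rho^2)=-\gamma\xi\xi_{xx},\qquad \gamma=2+k/\mu.\tag{16}$$

We distinguish four subcases.

- Let $\mu=0$. Then $\xi$ and $\rho$ depend only on $t$, so $q\ne1$ and $c_0=\nu_1=0$. Splitting gives $\nu=0$. Hence $\rho=1/(kt)$, $\xi$ is a multiple of $1/t$, and $p=1$. This is Case 3.

- Let $\mu\ne0$ and $\gamma\ne0$. Then $-\gamma\xi\xi_{xx}=\nu\xi_x$, and Lemma 2 gives $\xi=x/(\gamma t)$. So $\nu=c_0=\nu_1=0$, which is Case 3.

- Let $k=-2\mu$ and $c_0=0$. Then $\xi=\xi(x)$, $p\ne1$ and $\nu=0$. The equation $\rho''=-\nu_1\rho$ splits, so $\nu_1=0$ and $\rho$ is linear with weight $1/q$. Either $\rho=\lambda$ and $q=1$, which is Case 4, or $\rho=\lambda x$ and $pq=1$. In the latter situation (14) gives $\mu=2\varepsilon$, so $\varepsilon=1$ and $k=-4$. This is Case 8.

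- Let $k=-2\mu$ and $c_0\neq0$. Again $\xi=\xi(x)$ and $\nu=0$. The second equation in (14) forces $r=1$. Then (15) splits into $\nu_1=0$ and $\rho''=2c_0\mu\rho^2$. By (b), $2c_0\mu\rho=6/x^2$, so $\xi=-3/(c_0x)$. Now (14) gives $\mu=-\varepsilon$, so $\varepsilon=1$ and $k=2$. After scaling $t$, this is Case 9.

$3^\circ$. *Let $c=s$.* Equation (10) gives

$$L\xi=0,\qquad \xi\rho+2\varepsilon\rho_x=\xi_{xx}.$$

We first exclude $\xi_x\ne0$. The last equation implies

$$r\xi\,T\rho+2\varepsilon(T\rho)_x=\xi_{xx}.\tag{17}$$

Combining these two equations with (12), we obtain

$$b(r-1)\xi\,T\rho=2\xi\xi_x+(a+b+4\varepsilon)\xi_{xx}.$$

If $b(r-1)=0$, this contradicts Lemma 2. Otherwise, solve for $T\rho$ and substitute into (17). The result is a linear relation between $\xi\xi_x$, $\xi_{xx}$ and $(\xi_{xx}/\xi)_x$ in which $\xi\xi_x$ has a nonzero coefficient. Their weights are proportional to $r$, $1$, $1/r$, so this is impossible.

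Thus $\xi$ is constant, and $p\ne1$ both for $\xi=0$ and for $\xi\neq0$. Equation (13) gives $h=\frac12\nu s^2+h_1s+h_0$ and $\rho=e^{\nu t}B(x)$, where

$$e^{2\nu t}B^2=e^{\nu t}(B''+h_1B)+qb_*e^{q\nu t}B(px),\qquad \xi B=-2\varepsilon B'.\tag{18}$$

Let $\nu\ne0$. Then $q=2$, $B''=-h_1B$ and $B^2=2b_*B(px)$. A nonconstant linear function does not satisfy the last equation. Neither does a combination of both $e^{\lambda x}$ and $e^{-\lambda x}$ with complex $\lambda\ne0$, since its square has a constant term. Hence $B=2be^{\lambda x}$ with $(p-2)\lambda=0$, which is Case 16.

Let $\nu=0$ and $\xi\ne0$. Then $\varepsilon=1$, $p=q$, and $B$ is a multiple of $e^{-\xi x/2}$. Now (18) forces $p=2$ and again gives Case 16.

Let $\nu=\xi=0$ with $B$ nonconstant, so that $\varepsilon=0$. In (II), equation (18) is Case 15 with $\lambda=0$. In (I), the function $B$ has a weight and $B^2=B''+h_1B$. The terms $B''$ and $B$ have different weights, and $B^2=h_1B$ is excluded. Therefore $h_1=0$ and $B=6/x^2$ by (b). This is Case 10.

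### 5.4. Rank Two

We return to the variables of (2). The following observation will be used several times:

$$\eta\,\phi'(v)+\chi(x,t)\phi(v)=0\quad\Longrightarrow\quad\phi'=0.\tag{19}$$

Indeed, otherwise $\eta=-\chi\phi/\phi'$ would have rank at most one.

By (8), the function $G=F_{\bar v}$ satisfies

$$\eta G_v+\zeta G_{\bar v}+(T\alpha-\alpha+2\xi_x)G=0.$$

Take the vector fields $\eta\partial_v+\zeta\partial_{\bar v}$ at two points where the pairs $(\alpha,\beta)$ are independent. Their commutator annihilates $G$. It has constant coefficients and a nonzero $\partial_v$-component. Hence $G=G(y)$ with $y=\bar v-\kappa v$.

If $G'\ne0$, the equation for $G$ gives

$$\kappa(T\alpha-\alpha)=0,\qquad G=G_0(y-y_0)^{n-1}\quad(n\ne1),\qquad T\beta-\kappa\beta=-y_0T\alpha .$$

Since $T\alpha$ and $T\beta$ are independent, $\kappa\ne0$. We therefore have two possibilities:

**(IV)** $F=AP_n(y-y_0)+h(v)$, with $T\alpha=\alpha$, $2\xi_x=(1-n)\alpha\ne0$ and $T\beta=\kappa\beta-y_0\alpha$;

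**(V)** $F=b\bar v+h(v)$, with $T\alpha-\alpha=-2\xi_x$.

What remains of (8) is

$$\eta h'+(2\xi_x-\alpha)h+\delta=c'\eta^2+cL\eta-\eta_{xx}.\tag{20}$$

Here $\delta=0$ in (IV) with $n\ne0$, $\delta=A\alpha$ in (IV) with $n=0$, and $\delta=bT\beta$ in (V).

$1^\circ$. *Let $c=1$.* Differentiating (20) twice and using (19), we get $h'''=0$ and $(2\xi_x+\alpha)h''=0$. In (V), nonlinearity requires $h''\ne0$. Then $\alpha=-2\xi_x$ is fixed by $T$, whereas (V) gives $T\alpha=2\alpha$. So (IV) holds.

If $h''\ne0$, then $n=2$, and (7), (20) are the determining equations for nonclassical symmetries of $v_t=v_{xx}+h(v)$ with quadratic $h$. We use a known result [10, 11], which is also stated in [14]: for quadratic $h$, every nonclassical symmetry with nonzero coefficient of $\partial_t$ is a multiple of a Lie symmetry operator. For those operators, $\eta$ is a multiple of one fixed function $v-v_0$ [10, Case 3.1]. This contradicts rank two.

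Hence $h=h_1v+h_0$, and $M\xi=-2\alpha_x$, $M\alpha=2h_1\xi_x$. Apply Lemma 3 with $\varepsilon=1$, $\rho=\alpha$, $a=n-1$, $b=0$, and $h_1$ in place of $h_0$. It gives $h_1=0$ and the values of $\xi$ and $\alpha$ listed in Cases 17 and 18. The constant term of (20) is $M\beta=h_*\alpha$, which completes these cases.

$2^\circ$. *Let $c'\ne0$ and $\xi\ne0$.* We show that this is impossible. Differentiating (7) in $v$ and using (19) gives $c''=0$, so we take $c=v$. Then (7) gives $L\xi=-\alpha\xi$, whence $T\alpha=\alpha$. In both (IV) and (V) it follows that $\xi_x=\mu\alpha$ with a constant $\mu$. The rest of (7) is $\xi\beta=(\mu-2)\alpha_x$.

Since $\beta\ne0$, we have $\alpha_x\ne0$. If $\mu=0$, then $\xi$ and $\alpha=-\xi_t/\xi$ would depend only on $t$. Thus $\mu\ne0$ and $\xi_{xx}\ne0$, and (16) holds with $k=1$, $\rho=\alpha$.

Three differentiations of (20), together with (19), show that $h=h_3v^3+h_2v^2+h_1v+h_0$ with $(\mu+1)h_3=0$. By (16), the coefficient of $v^2$ in (20) gives

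$$\bigl[\gamma\xi+3h_3(\mu-2)/\xi\bigr]\xi_{xx}=-(1+2\mu)h_2\xi_x .$$

For $\gamma\neq0$ this contradicts Lemma 2.

So $\mu=-\frac12$, $h_3=0$, $\xi=\xi(x)$ and $p\ne1$. Now $\alpha=-2\xi'$ and $\beta=5\xi''/\xi$ have weights $1/q$ and $p^{-2}$. The remaining coefficients of (20) give

$$\alpha\beta-\alpha''=2h_2\beta-h_1\alpha,\qquad \beta^2-\beta''=h_1\beta-2h_0\alpha .$$

If $q\ne1$, the first relation splits and gives $\alpha''=\alpha\beta$. This integrates to $\xi''=C\xi^5$ with $C\ne0$, so $q^2=p^3$. Thus $q\ne p^4$ whether or not $q=1$, and the second relation gives $\beta''=\beta^2$.

By (b), $\beta=6/x^2$. Since $\xi$ has a weight and solves $5x^2\xi''=6\xi$, it is a multiple of $x^j$ with $5j(j-1)=6$. Then $q=p^{1-j}\ne1$, and $\alpha''=\alpha\beta$ requires $(j-1)(j-2)=6$. The two equations for $j$ have no common root.

$3^\circ$. *Let $c'\ne0$ and $\xi=0$.* Only (V) is possible, with $\alpha=\alpha(t)$ and $T\alpha=\alpha$. Write $\eta=\alpha(v-\theta)$, where $\theta(x,t)$ is not constant, and put $\ell=\alpha'/\alpha$. The derivative of (20) is

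$$h''=\alpha(v-\theta)c''+(2\alpha+\ell)c'+\frac{\ell c-\theta_tc'}{v-\theta}.\tag{21}$$

We claim that $c$ is equivalent to $v$ or to $1/v$.

Suppose that $\theta_x\ne0$. Differentiation in $x$ gives

$$\alpha(v-\theta)^2c''+\bigl[j(v-\theta)+\theta_t\bigr]c'=\ell c,\qquad j=\theta_{xt}/\theta_x .$$

A second differentiation gives $2\alpha\theta_xc''=j_xc'$. Hence $c''=\lambda c'$ with a constant $\lambda$. If $\lambda\ne0$, the term $v^2e^{\lambda v}$ in the displayed equation cannot cancel. So $c''=0$.

Suppose now that $\theta=\theta(t)$. The last term of (21) always lies in the span of $h''$, $vc''$, $c''$, $c'$. Take it at five times with distinct values $\theta_i$ and with $\theta'_i\ne0$. The five functions are linearly dependent:

$$c\sum_i\frac{k_i\ell_i}{v-\theta_i}=c'\sum_i\frac{k_i\theta_i'}{v-\theta_i}.$$

The sum on the right is nonzero, so $Y=c'/c$ is a rational function. Equation (21) becomes an identity of rational functions of $v$:

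$$\frac{h''}{c}=\alpha(v-\theta)(Y'+Y^2)+(2\alpha+\ell)Y+\frac{\ell-\theta'Y}{v-\theta}.\tag{22}$$

The left side does not depend on $t$. There is therefore no pole at $v=\theta$, so $\ell=\theta'Y(\theta)$. In particular, $\alpha$ is not constant. It follows that $Y$ vanishes at infinity, since otherwise the leading term $\alpha vY^2$ would depend on $t$.

Assume that $Y$ has a complex pole $v_0$ other than a simple pole with residue 1. Then $Y'+Y^2$ has a pole of higher order than $Y$ there, so $\alpha(v_0-\theta)$ is a constant $k$. This makes $v_0$ real and gives $Y(\theta)=1/(v_0-\theta)$. Up to equivalence, $c=1/v$ and $\beta=k$.

If there is no such pole, $c$ is a polynomial of some degree $N\geq1$, and $\alpha=Cc(\theta)$ with a constant $C\neq0$. The coefficient of $1/v$ at infinity in (22) is $(N+1)(N\alpha+\ell)$, so $\ell=\mathrm{const}-N\alpha$. Thus $\alpha$, $\ell$ and $\theta'=\ell/Y(\theta)$ are rational in $\theta$, of degrees $N$, $N$ and $N+1$. For fixed $v$, the first term on the right of (21) has degree $N+1$ in $\theta$ unless $c''(v)=0$. The other terms have degree at most $N$. Hence $c''=0$, and the claim is proved.

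For $c=1/v$ and $\beta=k$, equation (21) gives $h''=2k/v^3$. Then (20) is exactly the equation for $\alpha$ in Case 19.

For $c=v$, equation (21) gives $\theta_t=\ell\theta$ and $h=h_2v^2+h_1v+h_0$, where $h_2=\alpha+\ell$. So $\beta=-\alpha^2B(x)$ with $B\ne0$, and $T\beta=-\alpha^2B(px)/q$. The constant term of (20) is

$$h_1\beta-h_0\alpha+bT\beta=\beta^2-\beta_{xx}.$$

For fixed $x$, this is a polynomial equation for $\alpha$ with leading term $B^2\alpha^4$. Therefore $\alpha$ is constant, $\alpha=h_2$ and $q=1$. This is Case 15, and the proof of Theorem 1 is complete. ∎

## 6. Limits of the Principle of Analogy

The principle of analogy [1] takes an ansatz for (2) from the equation without delay

$$c(v)v_t=v_{xx}+F(v,v).\tag{23}$$

**Theorem 2.** *Suppose that $F(v,v)$ is defined and $F_{\bar v}(v,v)\not\equiv0$. A reduction of (2) is also a reduction of (23) if and only if $T\alpha=\alpha$ and $T\beta=\beta$.*

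*Proof.* The computation in Lemma 1 shows that the determining equations for (23) are (7) and equation (8) with $\bar v=v$ and $\zeta$ replaced by $\eta$. Subtract the latter from (8) taken at $\bar v=v$. The difference is

$$\bigl[(T\alpha-\alpha)v+T\beta-\beta\bigr]F_{\bar v}(v,v)=0.\qquad∎$$

In Table 1, the condition of Theorem 2 holds in Cases 1, 3–5, 8 and 9. For $\rho\ne0$, it fails in Case 2 with $q\ne1$, in Case 6 with $\kappa\ne1$, in Case 7, and in Case 10 with $q\ne p^2$.

**Example.** In Equation 1 with $q\ne1$, setting $w=u$ gives the source

$$\lambda/g(u)+f\bigl((1-q)K(u)\bigr).$$

By the choice of $f$, this can be any prescribed function of $u$. The equation without delay is thus a general reaction-diffusion equation, and it gives no indication of the ansatz $K(u)=\lambda t+U(x)$. The principle therefore misses reductions for every $g$.

## 7. Brief Conclusions

The direct reductions of (1) to second-order ODEs with deviating argument have been classified for all analytic $g$ and $F$ and all $p$ and $q$. Apart from four types of transfer coefficient, only steady states, traveling waves and the separable solutions of Case 2 occur. The principle of analogy recovers a reduction exactly under the condition of Theorem 2.

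The classification does not cover reductions to first-order equations in $t$, to systems of ODEs, or to ODEs without deviating argument. Several solutions in [1] are of these kinds.

## References

1. A.D. Polyanin, V.G. Sorokin, Nonlinear pantograph-type diffusion PDEs: Exact solutions and the principle of analogy, *Mathematics* 9(5) (2021), 511; preprint arXiv:2103.01666.
2. A.V. Aksenov, A.D. Polyanin, Construction of complex solutions to nonlinear partial differential equations using simpler solutions, arXiv:2102.04815.
3. A.D. Polyanin, V.G. Sorokin, A.I. Zhurov, *Delay Ordinary and Partial Differential Equations*, CRC Press, 2023.
4. A.D. Polyanin, Principle of structural analogy of solutions and its application to nonlinear PDEs and delay PDEs, arXiv:2405.20474.
5. A.A. Kosov, E.I. Semenov, On multidimensional exact solutions of the nonlinear diffusion equation of the pantograph type with variable delay, *Vestn. Udmurt. Univ. Mat. Mekh. Komp'yut. Nauki* 34(3) (2024), 359–374.
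6. S.V. Meleshko, S. Moyo, On the complete group classification of the reaction–diffusion equation with a delay, *J. Math. Anal. Appl.* 338 (2008), 448–466.
7. V.A. Dorodnitsyn, On invariant solutions of the equation of non-linear heat conduction with a source, *USSR Comput. Math. Math. Phys.* 22(6) (1982), 115–122.
8. G.W. Bluman, J.D. Cole, The general similarity solution of the heat equation, *J. Math. Mech.* 18 (1969), 1025–1042.
9. P.A. Clarkson, M.D. Kruskal, New similarity reductions of the Boussinesq equation, *J. Math. Phys.* 30 (1989), 2201–2213.
10. P.A. Clarkson, E.L. Mansfield, Symmetry reductions and exact solutions of a class of nonlinear heat equations, *Physica D* 70 (1994), 250–288; arXiv:solv-int/9306002.
11. D.J. Arrigo, J.M. Hill, P. Broadbridge, Nonclassical symmetry reductions of the linear diffusion equation with a nonlinear source, *IMA J. Appl. Math.* 52 (1994), 1–24.
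12. W.I. Fushchich, W.M. Shtelen, N.I. Serov, *Symmetry Analysis and Exact Solutions of Equations of Nonlinear Mathematical Physics*, Kluwer, 1993.
13. A.D. Polyanin, A.I. Zhurov, A new method for constructing exact solutions to nonlinear delay partial differential equations, arXiv:1304.5473.
14. O.O. Vaneeva, R.O. Popovych, C. Sophocleous, Reduction operators of variable coefficient semilinear diffusion equations with a power source, arXiv:0904.3424.
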